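\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kMedian}{\textsc{$k$-Median}\xspace}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\adim}{adim}

\title{Coresets for Clustering in Excluded-minor Graphs: A Short Proof}
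\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Jiang, Krauthgamer and Wu (SODA 2021) proved that \kMedian in a graph
excluding a fixed minor admits an $\epsilon$-coreset of size
$\tilde O(\epsilon^{-4}k^2\log\frac1\delta)$, which can be found in near-linear time
with probability $1-\delta$.
We give a short proof of this theorem, including its running time.

Our algorithm draws one importance sample from each cluster of an approximate solution,
and puts the leftover weight on the cluster's center.
The resulting error is an integral, over a threshold, of sampling errors for set systems.
Once the threshold is fixed, the sets are unions of additively weighted balls,
and the classical Vapnik--Chervonenkis inequality applies to them directly.
The proof needs no separators, embeddings, rings, nets or chaining.
The excluded minor enters only through a Voronoi argument, which we give in full,
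and the approximate solution comes from $O(\log|E|)$ runs of Dijkstra's algorithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A coreset replaces a data set by a few weighted points,
on which every candidate solution has almost the same cost.
We study coresets for \kMedian in the shortest-path metric $(V,d)$
of a connected edge-weighted graph $G=(V,E)$.
The data is a set $X\subseteq V$ with weights $w:X\to\RR_+$,
and a set of centers $C\subseteq V$ is charged
\[
  \cost(X,C):=\sum_{x\in X}w(x)\cdot d(x,C),
  \qquad\text{where } d(x,C):=\min_{c\in C}d(x,c).
\]
Following Har-Peled and Mazumdar~\cite{HM04},
a subset $D\subseteq X$ with nonnegative weights of its own is an \emph{$\epsilon$-coreset} if
\[
  \forall C\subseteq V,\ 1\le|C|\le k,\qquad
  \cost(D,C)\in(1\pm\epsilon)\cdot\cost(X,C).
\]
Its \emph{size} $\|D\|_0$ is the number of distinct points that it uses.

In general graphs the size has to grow with $|V|$.
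Braverman, Jiang, Krauthgamer and Wu~\cite[Corollary 4.2]{BJKW21} showed that this growth
disappears when $G$ excludes a fixed minor:
a coreset of size $\tilde O(\epsilon^{-4}k^2\log\frac1\delta)$
can be computed in time $\tilde O(|E|)$ with probability $1-\delta$.\footnote{We write
$\tilde O(f)$ for $f\cdot(\log f)^{O(1)}$.}
Their proof is long, although balls in such graphs were already known to have
bounded VC-dimension~\cite{BT15}.
The reason is that the importance sampling framework~\cite{LS10,FL11}
asks for the dimension of \emph{multiplicatively weighted} balls, and no bound on it was available.
Later proofs do start from a VC-type bound, but they first decompose every cluster,
and the sharpest of them also discretize the space of solutions (see Section~\ref{sec:related}).
This suggests the following question.

\begin{question}\label{q:main}
Does the theorem of~\cite{BJKW21} follow by applying the textbook VC inequality
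to each cluster as a whole?
\end{question}

\subsection{Our Results}

We answer Question~\ref{q:main} affirmatively.
If the excluded minor has $h$ vertices, we obtain an $\epsilon$-coreset of size
\[
  O\!\left(\epsilon^{-4}hk^2\log\tfrac{hk}{\epsilon}\log\tfrac k\delta\right)
\]
with probability $1-\delta$, for arbitrary point weights and edge lengths
(Corollary~\ref{cor:main}).
The running time is $\tilde O(|E|)$ in the worst case,
whatever the values of $k,\epsilon,\delta$ and $h$.
This is the full statement of~\cite[Corollary 4.2]{BJKW21},
with an explicit linear dependence on $h$.
Our contribution is the proof; smaller coresets are known, as Table~\ref{tab:proofs} shows.

\begin{table}[ht]
\centering
\caption{Routes to a \kMedian coreset in $K_h$-minor-free graphs, for constant $\delta$.
The three middle rows are general theorems, instantiated with a dimension bound
such as Lemma~\ref{lem:minor}.}
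\label{tab:proofs}
\smallskip
\begin{tabular}{lll}
\toprule
Reference & Size & The argument goes through\\
\midrule
\cite{BJKW21} & $\tilde O(\epsilon^{-4}k^2)$, $h$ fixed
  & path separators, portals, embedding, iterated sampling\\
\cite{BCJ22} & $\tilde O(\epsilon^{-3}hk^3)$
  & rings, groups of rings, two-point coresets\\
\cite{CDR25} & $\tilde O(\epsilon^{-2}hk)$
  & rings, groups, layers, nets, chaining\\
\cite{PSS26} & $\tilde O(\epsilon^{-2}hk)$
  & balanced-pair decomposition, duality, geometric covers\\
Corollary~\ref{cor:main} & $\tilde O(\epsilon^{-4}hk^2)$
  & the VC inequality in each cluster\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Contributions}

\paragraph{Keeping the Weight of a Cluster}
Consider a cluster with center $a$.
If the coreset has exactly the cluster's total weight,
then we may subtract $d(a,C)$ from every distance without changing the error,
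and what remains of $d(x,C)$ is at most $d(x,a)$ in absolute value, for every $C$.
We obtain the exact weight by sampling from a distribution that is only slightly tilted
towards distant points.
The samples then never weigh more than the cluster, and $a$ takes up the difference.

\paragraph{Fixing the Threshold First}
With importance scores $s(x)$, the sampling error is governed by the sets
\[
  \{x:\ d(x,C)\le d(a,C)+u\cdot s(x)\}.
\]
If both $C$ and $u$ vary, these involve multiplicatively weighted balls.
However, the error is an integral over a bounded range of $u$,
so its expectation can be bounded for one $u$ at a time.
For fixed $u$, the term $u\cdot s(x)$ is just an \emph{additive} weight on $x$,
and $d(a,C)$ is just a radius.
Neither of them increases the VC-dimension bound for excluded-minor graphs.
This observation replaces all of the machinery in Table~\ref{tab:proofs}.

\paragraph{Finding the Clusters}
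The running time requires an approximate solution in time $\tilde O(|E|)$.
For this step, \cite{BJKW21} outline how to adapt Thorup's algorithm~\cite{Tho05} to weighted points.
We give a direct algorithm instead, based on shortest paths with random starting times.

\subsection{Related Work}
\label{sec:related}

Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS21} made the dependence on $k$ nearly linear,
using group sampling and centroid sets.
Braverman et al.~\cite{BCJ22} showed that the VC-dimension of ordinary balls suffices,
by refining Chen's ring decomposition~\cite{Che09} until uniform sampling applies.
Their bound was improved in~\cite{CSS23},
and Cohen-Addad et al.~\cite{CDR25} reached the size $\tilde O(\epsilon^{-2}hk)$.

Closest to our work is that of Prabhu, Schwiegelshohn and Shyam~\cite{PSS26},
who construct coresets for the harder, capacitated problem in metrics of bounded pseudo-dimension.
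They preserve the weight of each cluster by decomposing it into balanced pairs and sampling pairs,
with a budget proportional to the cluster's cost.
They then bound covering numbers of the space of solutions.
Their use of duality is due to the capacities, but the pairs and the covers remain without capacities.
Our proof has neither, at the price of a larger coreset.

Several of our ingredients are borrowed.
Subtracting the distance of the cluster's center, and placing a correcting weight on that center,
go back to Feldman and Langberg~\cite{FL11}; see also~\cite{CSS21}.
The combination of this subtraction with exact cluster weights appears in~\cite{PSSW26,PSS26}.
Writing the cost as an integral over balls is standard for uniform sampling,
see the account in~\cite{CDR25}.
Lemma~\ref{lem:minor} is not new in substance.
It is the bound of Chepoi, Estellon and Vax\`es~\cite{CEV07} and Bousquet and Thomass\'e~\cite{BT15},
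with additive weights playing the role of pendant edges,
and close variants appear in~\cite{LW24,KZ25}.
Finally, Section~\ref{sec:approx} uses the randomly shifted shortest paths of
Miller, Peng and Xu~\cite{MPX13},
with an analysis in the spirit of Meyerson's facility location algorithm~\cite{Mey01}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation}
Let $V^k$ be the family of nonempty subsets of $V$ of size at most $k$,
and let $\OPT:=\min_{C\in V^k}\cost(X,C)$.
We write $\ell(e)$ for the length of an edge $e$, and $w(Y)$ for the total weight of $Y\subseteq X$.
We may assume that all weights and lengths are positive,
by discarding points of weight zero and contracting edges of length zero.
Arithmetic on real numbers and drawing a uniform number from $[0,1]$ take unit time.

\paragraph{VC-dimension and Concentration}
A family of sets $\calR$ \emph{cuts out} from a set $S$ the subsets $R\cap S$, for $R\in\calR$.
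It \emph{shatters} $S$ if it cuts out all subsets of $S$,
and its \emph{VC-dimension} is the largest size of a shattered set.
We use three classical facts, all of which can be found in~\cite[Chapters 2--4]{DL01}.

\begin{fact}[Sauer--Shelah lemma]\label{fact:sauer}
A family of VC-dimension at most $r$ cuts out at most $(N+1)^r$ subsets
from any set of at most $N$ points.
\end{fact}

\begin{fact}[VC inequality~\cite{VC71}]\label{fact:vc}
Let $p$ be a distribution on a finite set,
and let $\hat p$ be the empirical distribution of $N$ independent samples from $p$.
If $\calR$ cuts out at most $K$ subsets from any set of at most $N$ points, then
$\E\max_{R\in\calR}|\hat p(R)-p(R)|\le3\sqrt{\ln(2K)/N}$.
\end{fact}

\begin{fact}[McDiarmid's inequality]\label{fact:mcd}
Let $Y$ be a function of independent random variables,
such that changing the $i$-th variable changes $Y$ by at most $b_i$.
Then $\Pr[Y>\E Y+t]\le\exp(-2t^2/\sum_ib_i^2)$ for all $t>0$.
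\end{fact}

The only property of the metric that our sampling needs is the following.

\begin{definition}[Additive Dimension]\label{def:adim}
For $\rho:V\to\RR$, let $\calB_\rho$ be the family of \emph{additively weighted balls}
\[
  \{x\in V:\ d(x,c)\le t+\rho(x)\},\qquad c\in V,\ t\in\RR.
\]
We denote by $\adim(V,d)$ the maximum, over all $\rho$, of the VC-dimension of $\calB_\rho$.
\end{definition}

\section{Framework}
\label{sec:framework}

Section~\ref{sec:sampling} turns any set of centers $A\subseteq X$ into a small weighted set
whose error is proportional to $\cost(X,A)$.
Section~\ref{sec:approx} computes a suitable $A$, and is needed only for the running time.

\subsection{Importance Sampling in Each Cluster}
\label{sec:sampling}

Assign every point of $X$ to a nearest center in $A$, breaking ties arbitrarily.
For $a\in A$, let $X_a$ be its cluster, and put
\[
  W_a:=w(X_a),\qquad
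  \Phi_a:=\sum_{x\in X_a}w(x)\,d(x,a),\qquad
  \Phi:=\sum_{a\in A}\Phi_a=\cost(X,A).
\]

\begin{theorem}[Sampling]\label{thm:sampling}
Let $(V,d)$ be a finite metric space with $\adim(V,d)\le h-1$, and let $0<\epsilon,\delta<\frac12$.
Given a weighted set $X\subseteq V$ and a nonempty $A\subseteq X$,
Algorithm~\ref{alg:sampling} returns a set $D\subseteq X$ with nonnegative weights, of size
$O\big(\epsilon^{-4}\big(|A|\,hk\log\frac{hk}{\epsilon}+\log\frac1\delta\big)\big)$,
such that with probability at least $1-\delta$,
\[
  \forall C\in V^k,\qquad|\cost(D,C)-\cost(X,C)|\le3\epsilon\,\Phi.
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{Importance sampling in each cluster}
\label{alg:sampling}
\begin{algorithmic}[1]
\State let $q:=36hk\epsilon^{-4}$
\For{each $a\in A$}
  \State let $D_a:=\emptyset$
  \If{$\Phi_a>0$}
    \State for $x\in X_a$, let $s(x):=\frac{\Phi_a}{W_a}+\epsilon\,d(x,a)$
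           and $p_a(x):=\frac{w(x)s(x)}{(1+\epsilon)\Phi_a}$
    \State draw
           $N_a:=\big\lceil2q\ln q+2\epsilon^{-4}\frac{\Phi_a}{\Phi}\ln\frac1\delta\big\rceil$
           independent samples from $p_a$
    \State for each sample $x$, add weight $\frac{\Phi_a}{N_a\,s(x)}$ to $x$ in $D_a$
  \EndIf
  \State add weight to $a$ in $D_a$ so that $D_a$ has total weight $W_a$ \label{line:rest}
\EndFor
\State return $D:=\bigcup_{a\in A}D_a$
\end{algorithmic}
\end{algorithm}

\begin{proof}
We have $\sum_{x\in X_a}w(x)s(x)=(1+\epsilon)\Phi_a$, so $p_a$ is a distribution.
As $s(x)\ge\Phi_a/W_a$, each sample receives weight at most $W_a/N_a$,
so the weight added in line~\ref{line:rest} is nonnegative.
The size of $D$ is at most $|A|+\sum_aN_a$, which is within the stated bound.
A cluster with $\Phi_a=0$ is the single point $a$ and is kept exactly,
so we ignore such clusters from now on.

\paragraph{The Error in One Cluster}
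Fix $a$, and let $\hat p_a$ be the empirical distribution of its samples.
For $C\in V^k$ and $x\in X_a$ define
\[
  g_C(x):=\frac{d(x,C)-d(a,C)}{s(x)}.
\]
The triangle inequality gives $|g_C(x)|\le d(x,a)/s(x)$.
Hence $|g_C|\le1/\epsilon$ everywhere, and $|\E_{p_a}g_C|\le\frac1{1+\epsilon}\le1$.
Both $X_a$ and $D_a$ have total weight $W_a$, and $g_C(a)=0$, so
\begin{align*}
  \cost(X_a,C)&=W_a\,d(a,C)+(1+\epsilon)\,\Phi_a\E_{p_a}g_C,\\
  \cost(D_a,C)&=W_a\,d(a,C)+\Phi_a\E_{\hat p_a}g_C.
\end{align*}
Subtracting, we find that for every $C\in V^k$,
\begin{equation}\label{eq:cluster}
  |\cost(D_a,C)-\cost(X_a,C)|\le\Phi_a(\epsilon+Z_a),
  \qquad\text{where }Z_a:=\max_{C'\in V^k}\big|\E_{\hat p_a}g_{C'}-\E_{p_a}g_{C'}\big|.
\end{equation}

\paragraph{Bounding $\E Z_a$}
Let $R_{C,u}:=\{x\in X_a:g_C(x)\le u\}$.
Since $g_C(x)=\frac1\epsilon-\int_{-1/\epsilon}^{1/\epsilon}\mathbf 1[x\in R_{C,u}]\,du$, we have
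\begin{equation}\label{eq:layers}
  \E Z_a\le\int_{-1/\epsilon}^{1/\epsilon}
  \E\max_{C\in V^k}\big|\hat p_a(R_{C,u})-p_a(R_{C,u})\big|\,du.
\end{equation}
Now fix $u$, and let $\rho:=u\cdot s$, extended arbitrarily outside $X_a$. Then
\[
  R_{C,u}=\bigcup_{c\in C}\{x\in X_a:\ d(x,c)\le d(a,C)+\rho(x)\}
\]
is a union of at most $k$ members of $\calB_\rho$, restricted to $X_a$.
By Fact~\ref{fact:sauer}, as $C$ varies these sets cut out at most
$(N_a+1)^{(h-1)k}\le\frac12(N_a+1)^{hk}$ subsets from any $N_a$ points.
Applying Fact~\ref{fact:vc} to the integrand in~\eqref{eq:layers} gives
\[
  \E Z_a\le\frac2\epsilon\cdot3\sqrt{\frac{hk\ln(N_a+1)}{N_a}}
  \le\frac6\epsilon\sqrt{\frac{hk}{q}}=\epsilon,
\]
where we used that $N/\ln(N+1)\ge q$ whenever $N\ge2q\ln q$ and $q\ge36$.

\paragraph{Summing over the Clusters}
Let $Y:=\sum_a\Phi_aZ_a$, so that $\E Y\le\epsilon\Phi$.
Changing one of the $N_a$ samples of cluster $a$ changes $Y$ by at most $2\Phi_a/(\epsilon N_a)$.
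By the choice of $N_a$, the squares of these bounds add up to
\[
  \sum_a\frac{4\Phi_a^2}{\epsilon^2N_a}
  \le\sum_a\frac{2\epsilon^2\Phi_a\Phi}{\ln(1/\delta)}
  =\frac{2\epsilon^2\Phi^2}{\ln(1/\delta)}.
\]
By Fact~\ref{fact:mcd}, $Y\le2\epsilon\Phi$ with probability at least $1-\delta$.
In that event, summing~\eqref{eq:cluster} over $a$ bounds the error of every $C$
by $\epsilon\Phi+Y\le3\epsilon\Phi$.
\end{proof}

\subsection{Computing an Approximate Solution}
\label{sec:approx}

The next lemma holds in every graph.

\begin{lemma}\label{lem:approx}
Let $G=(V,E)$ be a connected edge-weighted graph, let $X\subseteq V$ be a weighted set
with $\|X\|_0>k$, and let $L:=\ln(4k/\delta)$ for $0<\delta<\frac12$.
In time $\tilde O(|E|)$ one can compute a nonempty $A\subseteq X$ with $|A|\le20kL$,
such that $\cost(X,A)\le5\,\OPT$ with probability at least $1-\delta/2$.
\end{lemma}

\begin{proof}
Independently for each $x\in X$, draw $\xi_x$ uniformly from $[0,1/w(x)]$.
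For $\lambda>0$ define
\[
  T_\lambda(v):=\min_{y\in X}\{\lambda\xi_y+d(y,v)\},
  \qquad
  A_\lambda:=\{x\in X:\ T_\lambda(x)=\lambda\xi_x\}.
\]
Both are computed by one run of Dijkstra's algorithm,
from a new source joined to each $y\in X$ by an edge of length $\lambda\xi_y$.
A point $y$ attaining the minimum in $T_\lambda(v)$ belongs to $A_\lambda$,
since a point that improves on $y$ at $y$ would also improve on it at $v$.
Thus $d(v,A_\lambda)\le T_\lambda(v)$.
Moreover, $x\in A_\lambda$ if and only if $\lambda(\xi_x-\xi_y)\le d(x,y)$ for all $y\in X$,
so $A_\lambda$ can only shrink as $\lambda$ grows.

\paragraph{A Good Value of $\lambda$}
Fix $\lambda^\star\in[\frac{\OPT}{2kL},\frac{\OPT}{kL}]$ and an optimal solution $C^\star$.
For each nonempty cluster $Q$ of $C^\star$, with center $c$,
let $\mu_Q$ be the weighted average of $d(x,c)$ over $Q$, and put
\[
  \tau_Q:=\frac{2\,\OPT}{k\,w(Q)},
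  \qquad
  U(x):=d(x,c)+2\mu_Q+\tau_Q\quad\text{for }x\in Q.
\]
Note that $\sum_{x\in X}w(x)U(x)\le5\,\OPT$.
By Markov's inequality, the points $y\in Q$ with $d(y,c)\le2\mu_Q$ have total weight at least $w(Q)/2$.
The probability that none of them has $\lambda^\star\xi_y\le\tau_Q$ is therefore at most
$\exp(-\tau_Qw(Q)/(2\lambda^\star))\le e^{-L}$.
So except with probability $ke^{-L}$, we have $T_{\lambda^\star}(x)\le U(x)$ for all $x\in X$,
and then
\[
  \cost(X,A_{\lambda^\star})\le5\,\OPT,
  \qquad
  A_{\lambda^\star}\subseteq J:=\{x\in X:\ \lambda^\star\xi_x\le U(x)\}.
\]
Points belong to $J$ independently, and $\E|J|\le\sum_xw(x)U(x)/\lambda^\star\le10kL$.
By the Chernoff bound, $|J|>20kL$ has probability at most $e^{-10kL/3}\le e^{-L}$.
Altogether, with probability at least $1-(k+1)e^{-L}\ge1-\delta/2$,
the set $A_{\lambda^\star}$ has size at most $20kL$ and cost at most $5\,\OPT$.

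\paragraph{Searching for $\lambda$}
Let $n:=|V|$. Take the point $x$ that contributes most to $\cost(X,C^\star)$,
and the longest edge $e$ on its shortest path to $C^\star$.
Then $\OPT/n^2\le w(x)\ell(e)\le\OPT$, so an admissible $\lambda^\star$ occurs in
\[
  \Lambda:=\Big\{\tfrac{2^jw(x)}{kL}\cdot\ell(e):\
  x\in X,\ e\in E,\ j\in\{0,1,\dots,\lfloor2\log_2n\rfloor\}\Big\}.
\]
Find by binary search the least $\lambda\in\Lambda$ with $|A_\lambda|\le20kL$,
and return $A:=A_\lambda$ (or any one point of $X$, if there is no such $\lambda$).
In the event above, $\lambda\le\lambda^\star$,
so $A\supseteq A_{\lambda^\star}$ and $\cost(X,A)\le5\,\OPT$.

The search has $O(\log|E|)$ steps and need not list $\Lambda$.
Given two lists of total length $m$, the pairwise sum of any prescribed rank can be found
deterministically in time $O(m\log m)$~\cite{FJ82},
and we apply this to the logarithms of the two factors.
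Each step thus takes time $\tilde O(|E|)$.
\end{proof}

\section{Coresets}
\label{sec:coresets}

\subsection{Excluded-minor Graphs}

It remains to bound the additive dimension.
A graph that excludes a minor on $h$ vertices also excludes $K_h$,
so it is enough to consider complete minors.

\begin{lemma}[cf.~\cite{CEV07,BT15}]\label{lem:minor}
The shortest-path metric of a connected edge-weighted graph with no $K_h$ minor
satisfies $\adim(V,d)\le h-1$.
\end{lemma}

We prove the lemma in Section~\ref{sec:proof-minor}, after deriving the main result from it.

\begin{corollary}[Coresets for Excluded-minor Graphs]\label{cor:main}
Let $G=(V,E)$ be a connected edge-weighted graph that excludes a minor on $h$ vertices,
let $0<\epsilon,\delta<\frac12$, and let $k\ge1$ be an integer.
For every weighted set $X\subseteq V$, one can compute in time $\tilde O(|E|)$
a weighted set $D\subseteq X$ of size
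\[
  O\!\left(\epsilon^{-4}hk^2\log\tfrac{hk}{\epsilon}\log\tfrac k\delta\right)
  =\tilde O\!\left(\epsilon^{-4}hk^2\log\tfrac1\delta\right)
\]
that is an $\epsilon$-coreset for \kMedian on $X$ with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
If $\|X\|_0$ is already within the size bound, return $X$.
Otherwise, compute $A$ by Lemma~\ref{lem:approx},
and run Algorithm~\ref{alg:sampling} with parameters $\epsilon/15$ and $\delta/2$.
Theorem~\ref{thm:sampling} applies by Lemma~\ref{lem:minor},
and gives the claimed size because $|A|=O(k\log\frac k\delta)$.
With probability at least $1-\delta$, every $C\in V^k$ satisfies
\[
  |\cost(D,C)-\cost(X,C)|\le\tfrac\epsilon5\cost(X,A)\le\epsilon\,\OPT\le\epsilon\cost(X,C).
\]
One run of Dijkstra's algorithm from $A$ finds the clusters and all the distances $d(x,a)$
that Algorithm~\ref{alg:sampling} uses.
There are $O(\|X\|_0)$ samples, and each is drawn by a binary search in a table of prefix sums.
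The total time is therefore $\tilde O(|E|)$.
\end{proof}

\begin{remark}
For the existence of the coreset, Section~\ref{sec:approx} can be skipped.
Move each center of an optimal solution to its nearest point in $X$.
This gives $A\subseteq X$ with $|A|\le k$ and $\cost(X,A)\le2\,\OPT$,
so Theorem~\ref{thm:sampling} and Lemma~\ref{lem:minor} already form a complete proof.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:minor}}
\label{sec:proof-minor}

Suppose that $\calB_\rho$ shatters $\{x_1,\dots,x_h\}$.
We show that the additively weighted Voronoi cells of these points form a $K_h$ minor.

Let $\phi_i(v):=d(x_i,v)-\rho(x_i)$,
so the ball with center $c$ and radius $t$ contains $x_i$ exactly when $\phi_i(c)\le t$.
Say that $i$ \emph{beats} $l$ at $v$ if $\phi_i(v)<\phi_l(v)$, or if $\phi_i(v)=\phi_l(v)$ and $i<l$.
Let $V_i$ be the set of vertices at which $i$ beats all other indices;
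these sets partition $V$.
If $v'$ lies on a shortest path from $v$ to $x_i$, then $\phi_i(v')=\phi_i(v)-d(v,v')$,
whereas $\phi_l(v')\ge\phi_l(v)-d(v,v')$. Consequently,
\begin{equation}\label{eq:beats}
  \text{if $i$ beats $l$ at $v$, then $i$ beats $l$ all along every shortest path from $v$ to $x_i$.}
\end{equation}

\paragraph{Each Cell is Connected}
Some ball cuts out $\{x_i\}$, and its center lies in $V_i$, so $V_i$ is nonempty.
By~\eqref{eq:beats}, $V_i$ contains a path from each of its vertices to $x_i$.
Hence $x_i\in V_i$, and $V_i$ induces a connected subgraph.

\paragraph{Every Two Cells are Adjacent}
For $i\ne j$, let $c$ be the center of a ball that cuts out $\{x_i,x_j\}$.
At $c$, both $i$ and $j$ beat every index $l\notin\{i,j\}$.
By~\eqref{eq:beats}, shortest paths from $c$ to $x_i$ and from $c$ to $x_j$ avoid every such $V_l$.
Together they form a walk from $x_i\in V_i$ to $x_j\in V_j$ inside $V_i\cup V_j$,
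so some edge joins $V_i$ to $V_j$.

\medskip
Contracting each $V_i$ to a single vertex yields a $K_h$ minor, which is a contradiction. \qed

\end{document}
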